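# Slow Decay of the Residual Persistence in the Two-Dimensional Random Bond Ising Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the residual persistence $r(t)=P(t)-P(\infty)$ of the $\pm J$ Ising model on the square lattice at zero temperature. When the concentration $p$ of ferromagnetic bonds is close to, but different from, $0$ or $1$, we prove that $r(t)\ge ct^{-A}$. For every $0<p<1$ we prove that $r(t)\ge c\exp(-C\ln^2t)$, which excludes exponential and stretched exponential decay. The slow spins sit behind entropic barriers. The main step is to show that weak disorder prevents long-range transport of energy, so that these barriers survive.

## I. Introduction

After a quench to zero temperature, the persistence $P(t)$ is the fraction of spins that have not flipped by time $t$. For the pure two-dimensional Ising model, simulations give $P(t)\sim t^{-\theta}$ with $\theta\approx0.21$ [1–3]. Disorder can cause 'blocking', meaning $P(\infty)>0$. One then studies the residual persistence
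$$r(t)=P(t)-P(\infty).\tag{1}$$

Newman and Stein [4] proved exponential decay of $r(t)$ for a disordered chain and for a ladder, and left the two-dimensional $\pm J$ model as an open problem. Gandolfi, Newman and Stein [5] proved that in this model positive fractions of spins flip finitely and infinitely often. Their proof gives no rates.

The evidence on rates is numerical. Ricci-Tersenghi and Zecchina [6] fitted an exponent $0.64(3)$ at $p=1/2$, measuring persistence after a waiting time. They also remarked that a cluster of mobile spins may need a time exponential in its size to explore its states. Jain and Flynn [7] found algebraic decay with $\theta\approx0.9$ for $0.1\le p\le0.9$, but could not resolve the decay nearer the pure limits. We know of no earlier nontrivial rigorous bound on the rate.

Here we prove a power-law lower bound near the pure limits and a slightly weaker bound for every $p$. We use rare slow regions, a familiar mechanism in spin glasses [8]. The obstacle, pointed out in [5], is that no local arrangement is known to shield a region from its surroundings. We overcome it by bounding the energy that can reach the region. This uses an exponentially weighted energy, as in majority dynamics without ties [9,10]. In our model zero-energy flips transport energy, and most of the work goes into controlling them.

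Section II defines the model. Section III states and proves the bounds, and Section IV discusses what remains open.

## II. The Model

The Hamiltonian on the infinite square lattice is
$$\mathcal H=-\sum_{\langle ij\rangle}J_{ij}S_iS_j .\tag{2}$$
The couplings are independent, equal to $+1$ with probability $p$ and to $-1$ with probability $q=1-p$. The initial spins are independent and symmetric. Each spin has a rate-one Poisson clock. When it rings, the spin flips if this lowers the energy, and flips with probability $1/2$ if the energy is unchanged.

If $\tau$ is the first flip time of a given spin, then $r(t)=\Pr(t<\tau<\infty)$. Reversing the spins of one sublattice exchanges $p$ and $q$ and preserves $\tau$.

We draw the spins on the faces of $\mathbb Z^2$, so that bonds are edges. An edge with $J=-1$ is a *defect*, and an edge with $J_{ij}S_iS_j=-1$ is *broken*. A vertex is *frustrated* if it meets an odd number of defects. Degrees, paths and components refer to the graph of broken edges. A vertex has odd degree exactly when it is frustrated.

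A flip exchanges the broken and unbroken sides of a face. It is *lowering* if at least three sides were broken, and a *tie* if two were. A tie is a *corner flip* if the broken sides are adjacent and a *straight flip* if they are opposite.

We regard a horizontal broken edge as a particle in its column of faces, and a vertical one as a particle in its row. A corner flip moves one particle of each kind by one step. A straight flip *converts* two particles of one kind into two of the other.

Distances use the maximum norm, and 'line $j$' is the horizontal line at height $j$.

## III. Results

**Theorem 1.** There is $q_0>0$ such that, if $0<\min(p,1-p)\le q_0$, then
$$r(t)\ge c\,t^{-A}\qquad(t\ge1)\tag{3}$$
for some $c=c(p)>0$ and $A=A(p)<\infty$.

**Theorem 2.** For every $0<p<1$ there are $c>0$ and $C<\infty$ such that
$$r(t)\ge c\exp(-C\ln^2t)\qquad(t\ge1).\tag{4}$$

Subsections A–D deduce both theorems from a proposition on energy transport. Subsections E–G prove that proposition.

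### A. Currents

Put
$$n=1/q,\qquad M=\ln^3n,\qquad \Lambda=M^3,\qquad R=\lceil\Lambda^2n\rceil .$$
Let $B(x)$ be the set of faces within distance $R$ of the face $x$.

A configuration is *$B$-stable* if no sequence of allowed flips in $B$ contains a lowering flip. This depends only on the spins in $B$ and in its outer boundary $\partial B$. A *stable sequence* consists of $B$-stable configurations on $B\cup\partial B$, each obtained from the last by a tie in $B$ or an arbitrary flip in $\partial B$. A closed stable sequence is a *stable loop*. Loops can be reversed and repeated.

We count three currents at $x$:

- $I^h_x$ is the net number of corner flips at $x$ that move the row particle to the right.
- $I^v_x$ is the net number that move the column particle up.
- $I^s_x$ is the net number of straight flips at $x$ that create row particles.

A current at $x$ is *blocked* if it vanishes on every $B(x)$-stable loop. This is a property of the couplings of $B(x)$.

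*Join* the left and right sides of $x$ unless $I^h_x$ is blocked. Join its top and bottom unless $I^v_x$ is blocked. Join all four sides unless $I^s_x$ is blocked.

**Proposition.** Let $\eta(q)$ be the probability that a chain of joined edges leads from $[-R,R]^2$ out of $[-2R,2R]^2$. Then $\eta(q)\to0$ as $q\to0$.

### B. Screening

Let $w$ be positive summable weights on the edges, whose ratios on the sides of any face are at most $e^\varepsilon$. Let $w(x)$ be the least weight of a side of $x$. Labelling the sides by compass directions, set
$$a^h_x=w_E-w_W,\qquad a^v_x=w_N-w_S,\qquad a^s_x=w_E+w_W-w_N-w_S .$$
Let $N_x(t)$ count the lowering flips at $x$ up to time $t$.

**Lemma 1.** Fix the couplings and the initial state, and hold finitely many spins fixed. Let $O$ be a set of faces. For $x\notin O$, suppose that a coefficient at $x$ is nonzero only if the corresponding current is blocked and $B(x)$ contains no held spin. If $\varepsilon=\varepsilon(R)$ is small enough, then
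$$\mathbb E\sum_xw(x)N_x(t)\le C\sum_xw(x)+Ct\sum_{x\in O}w(x),\tag{5}$$
where $C$ depends only on $R$.

*Proof.* Consider a blocked current at $x$ with nonzero coefficient, and write $B=B(x)$. Erasing loops shows that this current is at most $2^{|B\cup\partial B|}$ in absolute value along any stable sequence. Hence its absolute value at time $t$ is at most $C(1+U)$, where $U$ counts the flips in $B\cup\partial B$ made from unstable states.

From an unstable state, a lowering flip occurs in $B$ within unit time with probability at least $c(R)>0$. The expected time spent in unstable states up to $t$ is therefore at most $C\sum_{y\in B}\mathbb EN_y(t+1)$. It follows that
$$\mathbb E|I_x(t)|\le C\Big(1+\sum_{y\in B(x)}\mathbb EN_y(t)\Big).$$
For $x\in O$ we use only $\mathbb E|I_x(t)|\le t$.

Now follow the total weight of the broken edges. A lowering flip at $x$ decreases it by at least $w(x)$. The ties at $x$ change it by $a^h_xI^h_x+a^v_xI^v_x+a^s_xI^s_x$, and each coefficient is at most $4\varepsilon w(x)$ in absolute value. Write $Y$ for the left side of (5), which is finite. Since the total weight stays nonnegative,
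$$Y\le C\sum_xw(x)+C\varepsilon Y+Ct\sum_{x\in O}w(x)$$
whenever $\varepsilon\le1/R$. Choose $C\varepsilon\le1/2$. ∎

### C. A slow spin

We design the couplings in the rectangle $\Phi=[-3,5m+3]\times[-2,4]$. Column $j$ lies between abscissae $j-1$ and $j$.

Given $k\in\{0,\dots,5m\}$, call column $j\in\{1,\dots,5m\}$ *high* if either

- $j\equiv1,2,3\pmod5$ and $j>k$, or
- $j\equiv4,0\pmod5$ and $j\le k$.

A *state* is a tuple $(k;s_0,\dots,s_{m-1})$ of integers such that every column between the abscissae $5i+1$ and $s_i$ is high. Call those columns *swept*. The broken edges of the state inside $\Phi$ are:

- the vertical edge $\{k\}\times[0,1]$;
- the vertical edges $\{s_i\}\times[1,2]$;
- one horizontal edge in each of the columns $1,\dots,5m$, on line $2$ if the column is swept, on line $1$ if it is high and unswept, and on line $0$ otherwise.

Inside $\Phi$ we place defects exactly on the broken edges of the state with $k=0$ and all $s_i=5i+1$. That state is then realised with all spins $+1$.

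The interval from $5i+1$ to $s_i$ lies in $[5i,5i+3]$ unless $k=5i$. In that case it lies in $[5i-2,5i+3]$, and $s_{i-1}=5i-4$. Thus different intervals are always at least two apart. No face has two broken horizontal sides or two broken vertical sides.

Consequently, while the boundary spins of $\Phi$ stay fixed, the only possible flips are corner flips that change $k$ or one $s_i$ by one. They give a symmetric Markov chain on the states, with jump rates $1/2$. It is irreducible, since one can first return each $s_i$ to $5i+1$ and then move $k$ freely.

There are $\nu\le36^m$ states. Exactly $4^m$ have $k=0$, and exactly one has $k=5m-1$. Start uniformly among those with $k=0$. By symmetry of the rates, every state has probability at most $4^{-m}$ at all times.

The spin on $[5m-1,5m]\times[0,1]$ first flips at the time $\hat\tau$ when $k$ reaches $5m$. Hence $\Pr(\hat\tau\le t)\le t4^{-m}/2$. The commute time between adjacent states is at most $2\nu$, so $\mathbb E\hat\tau\le2\nu^2$. With $t'=8\cdot36^{2m}$ we obtain
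$$\Pr(t<\hat\tau\le t')\ge\tfrac12\qquad\text{whenever }4^m\ge2t.\tag{6}$$

A boundary spin of $\Phi$ other than a corner has three unbroken inner sides. So only the four corner spins can start the destruction of this arrangement. Call a corner spin *exposed* if both its outer sides are broken.

For each corner, use coordinates with the corner vertex at the origin and $\Phi$ in the first quadrant. We require
$$(0,0),\ (-1,1),\ (-1,2),\ (1,-1),\ (2,-1)$$
to be frustrated, and $(0,1),(0,2),(1,0),(2,0)$ not to be. This can be arranged by fixing the remaining couplings within distance three of $\Phi$.

**Lemma 2.** If a corner is exposed, then some sequence of allowed flips outside $\Phi$, within distance three of that corner, contains a lowering flip.

*Proof.* Suppose not. The origin is frustrated, so it has a third broken edge. By symmetry we may assume that this edge points left. Let $F_i=[-1,0]\times[i-1,i]$.

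The bottom and right sides of $F_1$ are broken, so its top and left sides are not. Parity at $(0,1)$ then forces the right side of $F_2$ to be broken. Flip $F_1$ and repeat the argument for $F_2$. Then flip $F_2$ and examine $F_3$.

We find that, in the original configuration, the vertices $(-1,1)$ and $(-1,2)$ have no broken edge pointing up, down or right. Both therefore have one pointing left. In that configuration, flip $[-2,-1]\times[1,2]$ and then $F_1$. The face $F_2$ now has three broken sides, a contradiction. ∎

### D. Proof of the theorems

Let $m=\lceil\log_4(2t)\rceil$. Condition on the above couplings, and on the initial spins in $\Phi$ forming a state with $k=0$ and boundary spins $+1$. This event has probability at least $e^{-Cm}$.

Consider the modified dynamics in which the four corner spins are held fixed. The inside and outside of $\Phi$ then evolve independently. Let $T$ be the total time for which the corners are exposed up to $t'$. Given the modified evolution, no corner clock rings during an exposure with probability $e^{-T}$. In that case the true and modified evolutions agree up to $t'$. By (6) and Jensen's inequality,
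$$r(t)\ge e^{-Cm}\,e^{-\mathbb ET}.\tag{7}$$
By Lemma 2 and the unit-time argument in Lemma 1,
$$\mathbb ET\le C+C\sum_{\operatorname{dist}(x,\Phi)\le3}\mathbb EN_x(t').\tag{8}$$

To construct weights, allow steps between two sides of a common face. A step costs $0$ if the sides are joined or the face is within $2R$ of $\Phi$, and costs $1$ otherwise. Let $d(e)$ be the least cost of a route from $e$ to $\Phi$, and put $w(e)=e^{-\varepsilon d(e)}$. These weights satisfy the ratio and coefficient conditions of Lemma 1 with $O=\emptyset$, and they equal $1$ near $\Phi$.

Tile the plane by translates of $[-R,R]^2$. Call a tile *open* if the corresponding translate of the event in the Proposition occurs. This depends only on couplings within $4R$ of its centre.

Take a route from an edge $e$ at distance $\rho$ from $\Phi$. Successive last exits select $k\ge\rho/(40R)-2$ tiles met by the route, with centres at least $10R$ from each other and from $\Phi$. The first contains $e$, and each later one is within $20R$ of an earlier one. There are at most $C_0^k$ such families, with $C_0$ absolute, and the tiles of a family are open independently. Each closed tile forces a separate paid step.

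Choose $q_0$ so that $2C_0\sqrt{\eta(q)}\le1/2$ for $q\le q_0$. Then $\Pr(d(e)<k/2)\le2^{-k}$. Summing over edges gives, for some $\kappa>0$,
$$\mathbb E\sum_xw(x)\le Cm,\qquad \mathbb E\sum_{\operatorname{dist}(x,\Phi)>\rho}w(x)\le Cme^{-\kappa\rho}.\tag{9}$$

For $q\le q_0$, equations (5), (8) and (9) give $\mathbb ET\le Cm$. By (7), $r(t)\ge e^{-C'm}$. Together with the symmetry between $p$ and $q$, this proves Theorem 1.

For general $p$, use the values of $R$, $\varepsilon$ and $\kappa$ belonging to $q_0$. Choose $\rho=\Gamma m$ with the constant $\Gamma$ so large that $t'e^{-\kappa\rho}\le1$. By Markov's inequality, some coupling configuration $J^*$ containing our design has weights $w^*$ that obey both bounds in (9) without expectations, with $3C$ in place of $C$.

Condition also on $J=J^*$ within distance $\rho+R+2$ of $\Phi$. This costs a factor at least $e^{-Cm^2}$. Lemma 1 now applies to $w^*$, with $O$ the set of faces farther than $\rho$ from $\Phi$. Again $\mathbb ET\le Cm$, so $r(t)\ge e^{-C'm^2}$. This proves Theorem 2. ∎

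### E. Stable configurations

From now on $q\to0$, and 'stable' means $B(x)$-stable for a face $x$ within $2R+1$ of the origin. A path is *monotone* if it never steps in two opposite directions. A defect is *isolated* if it touches no other defect.

Part (a) of the next lemma is due to Gandolfi, Newman and Stein [5, Lemmas 8–10], and part (b) is a variant of their Lemma 10.

**Lemma 3.** In a stable configuration the following hold inside $B(x)$.

(a) Every trail is monotone, so components are trees. A path can be moved by ties to any monotone path with the same ends. Its bounding rectangle contains no other broken edge and has no frustrated interior vertex.

(b) A straight horizontal path cannot run one line below two isolated horizontal defects, at least three apart, while extending beyond both.

*Proof.* (a) Monotone paths with the same ends are connected by corner moves, and every edge of the rectangle lies on one of them. The first move to meet another broken edge would be lowering. A shortest non-monotone trail is a U, whose last edge lies in the rectangle of the rest. A frustrated interior vertex would have a broken edge off the path.

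(b) Consider the row of faces just above the path. If it has a broken vertical edge, apply (a) to that edge together with the part of the path on either side. The row then has no further broken edge off the path. A broken top edge can be turned into two vertical ones by a straight flip, with the same conclusion. So the row has at most one broken edge off the path.

However, each defect supplies one. Either an endpoint has a broken edge pointing down or sideways, or both endpoints have one pointing up. In the latter case a straight flip above the defect breaks it. ∎

We need a measure of how unusual a set of defects is. For two defects whose midpoints differ by $(\Delta_1,\Delta_2)$, put
$$\alpha=\log_n\frac n{1+|\Delta_1|},\qquad \beta=\log_n\frac n{1+|\Delta_2|}.$$
Call them *linked* if $(1+|\Delta_1|)(1+|\Delta_2|)\le\Lambda n$, in which case $\alpha+\beta\ge1-o(1)$. The *excess* of a finite set $S$ of defects is
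$$X(S)=1-|S|+\max_{\mathcal T}\sum_{\mathcal T}\alpha+\max_{\mathcal T}\sum_{\mathcal T}\beta,$$
where the maxima are over spanning trees on $S$. A single defect has excess zero. If $S$ and $S'$ are disjoint and some member of $S$ is linked to some member of $S'$, then joining their trees gives
$$X(S\cup S')\ge X(S)+X(S')-o(1).\tag{10}$$

A *witness* is a set of at most five defects, connected under linking, with $X\ge1/20$. A defect is *good* if it belongs to no witness. When forming such sets, we let a frustrated vertex stand for a defect containing it.

Put
$$K=Mn^{0.1},\qquad H=MK,\qquad v=n^{0.98}.$$
A *trap* for a column on line $j$ consists of four horizontal defects on that line. On each side of the column, one is at a distance in $[v/5,2v/5]$ and one at a distance in $[3v/5,4v/5]$. We also require the following in the box $Z$ of points within $2v$ of the column and within $5K$ of line $j$.

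- **(T1)** No two defects are within five columns of each other, and none is within five columns of the given column.
- **(T2)** No other defect is within five rows of line $j$.
- **(T3)** For no $\omega\in[1,2v]$ are there two other defects within five rows of each other, both within $\omega$ of the column and within $M^2n/\omega$ of line $j$.

With probability tending to one, the following hold in $[-10R,10R]^2$.

- **(E1)** Every rectangle of at least $n\ln^2n$ vertices, including a segment, meets an isolated defect of each orientation.
- **(E2)** Every set of at most $500$ defects has $X<2$.
- **(E3)** Every column has a trap in every interval of $H/2$ lines, and likewise with rows and columns exchanged.

For (E1), each rectangle fails with probability at most $e^{-c\ln^2n}$, and there are polynomially many rectangles.

For (E2), fix the size $k$ of the set, the two trees, and dyadic sizes for their coordinate differences. There are only polylogarithmically many choices. If $X\ge2$, the product of the $2(k-1)$ factors $1+|\Delta|$ is $n^{k-1-X}\le n^{k-3}$. The expected number of such sets is thus at most $R^2n^{k-3}q^k\,n^{o(1)}=n^{-1+o(1)}$.

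For (E3), take $\lceil n^{0.08}\rceil$ consecutive lines. The number of quadruples in the required positions has bounded mean, and it is positive with probability bounded below. Given a quadruple, the three conditions fail with probabilities
$$O(q^2vK^2+qK),\qquad O(qv),\qquad O(M^2v/n),$$
the last by summing over dyadic $\omega$. All three are $o(1)$. So disjoint bands of $12K$ lines contain traps independently, each with probability bounded below. An interval of $H/2$ lines fails with probability at most $e^{-cM}$.

Assume (E1)–(E3) from now on. Every connected set of broken edges in $B(x)$, of width $\omega$ and height $h$, then satisfies
$$(\omega+1)(h+1)\le Mn\tag{11}$$
in a stable configuration.

Indeed, for a path with $\omega,h\ge3$, Lemma 3(a) and (E1) give a bound $O(n\ln^2n)$. A straight path has at most two frustrated inner vertices, since two branches on the same side form a U. So its length is $O(n\ln^2n)$, which deals with thinner paths. Finally, a connected set contains a path with at least half its width and a quarter of its height.

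In particular, all components examined below lie inside $B(x)$, and their leaves are frustrated.

A *crossing* consists of four straight arms, one in each direction, that end in leaves. They start either from a common vertex or from the four corners of a face that admits a straight flip.

**Lemma 4.** In a stable configuration the following hold.

(a) A vertex of degree four is the centre of a crossing. So is a face that admits a straight flip and has no frustrated corner. The ends of a crossing are connected under linking and have $X\ge1-o(1)$.

(b) Suppose a face $y$ admits a straight flip and none of its sides is a defect. Then there is a set of at most four defects, connected under linking, with $X\ge1-o(1)$. It has a member within three rows of $y$ and a member within three columns of $y$, each within $2Mn$ of $y$.

*Proof.* At a vertex of degree four, a bend in any arm would make a U with a neighbouring arm.

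For a straight flip, each unfrustrated corner has a *tail*, a nonempty path leading away from the face to a leaf. Tails at adjacent corners are joined by a side of the face, either before or after the flip. By monotonicity, each tail moves only in the two outward directions of its corner, and no direction is used by two tails. Four tails must therefore form a crossing.

In either kind of crossing, let $\omega$ and $h$ be the greatest horizontal and vertical arm lengths. Each horizontal arm is joined to each vertical one in some stable configuration. So their ends are linked, and $\omega h\le Mn$. Hence
$$X\ge-3+\Big(1+2\log_n\frac n\omega\Big)+\Big(1+2\log_n\frac nh\Big)-o(1)\ge1-o(1).$$
This proves (a), and also (b) when no corner is frustrated. If two corners are frustrated, they lie in different defects, and this pair suffices.

Suppose only the north-east corner $z$ is frustrated. There are then three tails, whose ends lie in different defects, all different from that of $z$.

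If the south-west tail is straight, one of its neighbours is straight and perpendicular to it. Their lengths satisfy $\omega h\le Mn$. Their two ends, together with $z$, give
$$X\ge\log_n\frac{n^2}{\omega h}-o(1)\ge1-o(1).$$

Otherwise the south-west tail has width $\omega\ge1$ and height $h\ge1$. The north-west tail then goes straight up, for a length $h'$, and the south-east tail goes straight right, for a length $\omega'$. By (11), $\omega h'\le Mn$ and $\omega'h\le Mn$. The three ends, together with $z$, give
$$X\ge-1+\log_n\frac{n^2}{\omega h'}+\log_n\frac{n^2}{\omega'h}-o(1)\ge1-o(1).\qquad∎$$

### F. Confinement near a good defect

Let $D$ be a good defect that is a side of $x$.

**Lemma 5.** (a) Every other defect satisfies $(1+|\Delta_1|)(1+|\Delta_2|)\ge n^{0.95}$ relative to $D$.

(b) Within three columns and $H+2$ rows of $D$, a stable configuration admits straight flips only at the two faces having $D$ as a side.

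(c) Suppose that $D$ is horizontal and broken in a stable configuration, and that one of its endpoints has degree three. Then its component contains a vertical straight arm of length at least $n^{0.94}$. It also contains a path that stays within $K$ columns of $D$ and extends at least $n^{0.8}$ rows both above and below $D$.

*Proof.* (a) Otherwise the two defects form a witness.

(b) By (a), any other face in this region has no defect as a side. A straight flip there would give the set of Lemma 4(b), which contains $D$ or is linked to it. By (10), $D$ would belong to a witness.

(c) Extend the two other edges at the endpoint to leaves. Monotonicity forces one of these two arms to be straight and vertical. Its leaf lies in another defect, so (a) gives its length. By (11), the component has width at most $K$. Both leaves are then at least $n^{0.8}$ rows from $D$, by (a). They lie on opposite sides of $D$ by monotonicity. ∎

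The next lemma holds for either orientation of $D$. Like Lemma 5, it also holds with rows and columns exchanged.

**Lemma 6.** Follow a column particle along a stable sequence. Suppose it starts within distance two of $D$, in a component of width at least $n^{0.94}$. Until the particle is converted, its component has width at least $n^{0.9}$ and lies within $H$ rows of $D$.

*Proof.* Let the column lie between abscissae $0$ and $1$, and write $\xi$ for the abscissa of a vertex. Choose $\ell\in\lceil n^{0.9}\rceil+\{0,5,10\}$ so that no frustrated vertex within $H+1$ rows of $D$ has $\big||\xi|-\ell\big|\le1$. If all three choices failed, two different defects would lie within thirteen columns of each other, both linked to $D$. They would form a witness with $D$.

Call a vertex *far* if $|\xi|\ge\ell$. Call the particle's component *wide* if it contains a far vertex. By (11), a wide component has height at most $K$.

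By (E3), choose one trap above $D$ and one below, at distances between $H/2$ and $H$. We show by induction that the component remains wide and never comes within one line of either trap. Both properties hold initially.

*Step 1: the component remains wide.* Suppose that a tie at $y$ destroys this property without converting the particle $e$. Before the flip, choose a leaf-to-leaf path $\pi$ through $e$ with a far end $a$. Call its other end $b$.

If both broken sides of $y$ lay on $\pi$, the flip would merely reroute $\pi$. So the flip removes exactly one edge $f$ of $\pi$, and $f$ lies between $a$ and $e$, possibly equal to $e$. The part of $\pi$ ending at $b$ stays attached to the particle. Hence $b$ is not far, and every corner of $y$ has $|\xi|\le\ell$. In particular, the defects at $b$ and at any frustrated corner of $y$ are linked to $D$ or equal to it.

For a corner flip, let $z$ be the vertex common to the two broken sides. It is an inner vertex of $\pi$ with an extra edge, so it has degree three or four. For a straight flip, let $z$ be a frustrated corner if there is one. If the degree is four, or there is no frustrated corner, then $b$ is an end of a crossing. Lemma 4(a) then puts $D$ in a witness. We may therefore assume that $z$ is frustrated. By the choice of $\ell$, it shares no defect with $a$.

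Suppose first that $z$ shares no defect with $b$. It is within distance one of $\pi$ but not in the interior of its rectangle. So it is within one row or one column of $a$ or of $b$. There are three possibilities.

- It is within one column of $a$ or $b$. This pair has excess at least $\log_n(n/K)-o(1)=0.9-o(1)$.
- It is within one row of $b$. This pair has excess at least $\log_n(n/\ell)-o(1)=0.1-o(1)$.
- It is within one row of $a$. Let $\omega$ and $h$ be one plus the width and height of $\pi$. Using the tree with edges $az$ and $zb$ for both sums, and then (11),
$$X(\{a,z,b\})\ge-2+\Big(\log_n\frac n\omega+0.1\Big)+\Big(1+\log_n\frac nh\Big)-o(1)\ge0.1-o(1).$$

In every case (10) shows that $D,a,z,b$ give a witness, a contradiction.

Suppose instead that $z$ and $b$ share a defect. Since $f$ is on the $a$ side of $e$, or equals $e$, this defect is within a bounded distance of the column. By Lemma 5(a) it is $D$.

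For a corner flip, $z$ and $b$ are on opposite sides of the column, so $e=D$. As $z$ has degree three, Lemma 5(c) contradicts the height bound $K$.

For a straight flip, Lemma 5(b) shows that $D$ is a side of $y$, so $b$ is a corner of $y$. The monotone part of $\pi$ from $f$ to $b$ then lies on the boundary of $y$ and contains $e$. Thus $e$ is converted, again a contradiction.

*Step 2: the component does not reach a trap.* By reflection it suffices to treat the upper trap, on line $j$. Suppose a tie at $y$ makes the component reach line $j-1$ or higher for the first time. The new component is wide by Step 1. By monotonicity it has a new leaf $a$ on line $j-1$ or higher.

Take a leaf-to-leaf path $\pi$ from $a$ through the particle, with other end $b$. The face $y$ touches the part of $\pi$ from $a$ to the particle. It also touches the old component, so its corners lie on or below line $j-1$.

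The rectangle of $\pi$ meets line $j-1$. By Lemma 3(a), we can move $\pi$ to run along that line across the whole rectangle. By Lemma 3(b), both ends of $\pi$ are therefore within $v$ of the column. So $\pi$ and $y$ lie in $Z$.

Suppose $y$ has no frustrated corner. A corner flip at such a face merely reroutes a path, unless a corner has degree four before or after it. In that event the opposite corner lies inside the rectangle of two arms and has degree zero. Since the leaves have changed, Lemma 4(a) shows that the particle's component consists of arms of a crossing at $y$, and possibly a side of $y$, either before or after the flip.

That component is wide, so one horizontal arm has length at least $\ell/3$. By (11), both vertical arms have length at most $3K$. Their ends violate (T1).

So $y$ has a frustrated corner $z$. By (T2), $z$ is more than four rows below line $j$. Hence it is not within one row of $a$ and shares no defect with $a$. It shares no defect with $b$ either, since that defect would be within five columns of the given column, against (T1).

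As in Step 1, $z$ is within one row or column of $a$ or $b$. Condition (T1) excludes the columns, so $z$ is within one row of $b$. By (11) applied to $\pi$, the pair $z,b$ violates (T3). ∎

**Lemma 7.** If a good horizontal defect $D$ is a side of $x$, then $I^h_x$ and $I^s_x$ are blocked.

*Proof.* By reflection, take $D$ to be the top side of $x$. Fix a stable loop. We use two observations.

At a straight flip of $x$, the tails at the two lower corners cannot both step down. One is therefore straight and horizontal, with length at least $n^{0.94}$ by Lemma 5(a).

At a corner flip of $x$, either before or after the flip, $D$ and a vertical side of $x$ are both broken. Their common vertex has degree three, so Lemma 5(c) applies.

*The loop cannot contain both kinds of flip at $x$.* Suppose it does. Starting from the straight flip, follow the first particle of the horizontal tail. It lies in a column next to that of $x$. By Lemmas 5(b) and 6, it is never converted, and its component stays within $H$ rows of $D$ with width at least $n^{0.9}$.

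Continue to the configuration of Lemma 5(c). The particle lies on a leaf-to-leaf path with ends on opposite sides of its column. By Lemma 5(a), each end is in $D$ or more than $K+2$ columns away. So this path either meets $D$ or crosses the tall path of Lemma 5(c). One component then has width at least $n^{0.9}$ and height at least $n^{0.8}$, contradicting (11).

*Only straight flips occur at $x$.* Then $I^h_x=0$. If $I^s_x\ne0$, reverse the loop if necessary so that more column particles are created on the bottom side of $x$ than are converted there.

Each created particle starts in a component containing the long horizontal tail. By Lemma 6 it stays within $H$ rows of $D$, and by Lemma 5(b) it can be converted only at $x$. Repeating the loop would put unboundedly many particles into a finite part of the column. So $I^s_x=0$.

*Only corner flips occur at $x$, and there is at least one.* Then $I^s_x=0$. By Lemma 5(c), some row particle on a side of $x$ belongs at some time to a component of height at least $n^{0.94}$.

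Exchange rows and columns in Lemmas 5(b) and 6. This particle is never converted and stays within $H$ columns of $D$. Particles in this part of the row are conserved and cannot pass one another. So the net number crossing $x$ stays bounded as the loop is repeated, and $I^h_x=0$. ∎

### G. Proof of the Proposition

Assume (E1)–(E3), and suppose that the chain exists. Take a shortest one. *Mark* each face where it passes between a horizontal and a vertical side. Also mark each face that it crosses straight while one of the other two sides is a defect.

Consecutive marked faces share a row or a column. By (E1) they are at most $Mn$ apart. There is also a marked face within $Mn$ of each end of the chain.

Every marked face $y$ has a witness $W(y)$ with a member within three rows of $y$ and a member within three columns of $y$, each within $2Mn$ of $y$. To see this, consider two cases.

- If $y$ is crossed straight, or is a turning face with a defect as a side, the defect in question is not good. This follows from Lemma 7 and its rotation. Take a witness containing it.
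- Otherwise $y$ is a turning face with no defect as a side. Since $I^s_y$ is not blocked, $y$ admits a straight flip in a stable configuration. Apply Lemma 4(b).

The witnesses of consecutive marked faces therefore overlap or contain a linked pair.

Select the first marked face. Having selected some faces, find the last marked face whose witness meets a selected witness, and select the next marked face after it. The selected witnesses are disjoint. Each new face is within $12\Lambda n$ of an earlier selected one. Since $R/(\Lambda n)\to\infty$, we can select fifty faces before reaching the end of the chain.

Let $S$ be the union of their witnesses and the witnesses of their immediate predecessors. It has at most $500$ defects, is connected under linking, and contains fifty disjoint witnesses. Repeated use of (10) gives
$$X(S)\ge\frac{50}{20}-o(1)>2,$$
contradicting (E2). So $\eta(q)$ is at most the probability that one of (E1)–(E3) fails, which tends to zero. ∎

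## IV. Conclusion

The residual persistence of the planar $\pm J$ model decays more slowly than every stretched exponential, at every concentration $0<p<1$. The exponential relaxation proved in [4] for a chain and a ladder therefore does not extend to this model. At weak disorder, the regime that the simulations of [7] could not resolve, the decay is no faster than a power law. If the exponent $\theta(p)$ exists there, it is finite.

These are lower bounds only. We have not proved a matching upper bound or determined the exponent, and we have not made $q_0$ or $A$ explicit. At intermediate concentrations our bound falls short of a power law by one factor of $\ln t$ in the exponent. That factor is the cost of prescribing the screening region, which weak disorder provides by itself.
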